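\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\e}{\varepsilon}
\renewcommand{\bar}{\overline}

\begin{document}
\title{Rigidity of Gauss sums under a single dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $N$ be a large prime, let $f$ be a $\pm1$-valued multiplicative function and put $S_f(a):=\sum_{n<N}f(n)e(an/N)$. Mangerel showed that if $S_f(ap)=\pm S_f(a)$ up to a mean square error $N/M$ for every prime $p\le N^c$, where $c>1/4$, then $f$ agrees with a real character at all but $O(N/\sqrt M)$ integers below $N$. We show that the prime $p=2$ alone suffices. For $M\le(\log N)^A$, any one dilation of large multiplicative order gives the optimal bound $O_A(N/M)$, and this range of $M$ cannot be extended. We also obtain rigidity for functions with values on the unit circle.
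\end{abstract}
\maketitle

\section{Introduction and main results}
Let $N$ be a large prime, and write $e(t):=e^{2\pi it}$. To a multiplicative function $f:\mb N\to S^1$ we attach the sums
$$
S_f(a):=\sum_{1\le n<N}f(n)e(an/N),\qquad a\pmod N.
$$
If $f$ agrees below $N$ with a character $\psi$ modulo $N$, these are Gauss sums, and $S_f(ab)=\bar\psi(b)S_f(a)$ whenever $N\nmid b$. We measure the failure of this symmetry by
$$
\mc E_f(b):=\min_{|g|=1}\frac1N\sum_{a\bmod N}|S_f(ab)-gS_f(a)|^2 .
$$
For $\pm1$-valued $f$ the minimum is attained at a sign $g$, and we put
$$
D(f):=\min_{\psi\bmod N\text{ real}}|\{n<N:f(n)\ne\psi(n)\}|.
$$
Plancherel's theorem gives
\begin{equation}\label{eq:converse}
\mc E_f(b)\le 8D(f).
\end{equation}
Mangerel \cite[Thm.~1.1]{Man} proved a partial converse. If $c>1/4$, $1\le M\le N$ and $\mc E_f(p)\le N/M$ for \emph{every} prime $p\le N^c$, then $D(f)\ll N/\sqrt M$. For large $M$, the primes $p<N$ at which $f$ and the character disagree then have reciprocal sum $O(M^{-1/4}+(\log N)^{-1/2})$. Assuming a zero-free region of Littlewood type he allowed any $c>0$ \cite[Thm.~1.3]{Man}; such a region would follow from the zero-free half-plane announced in \cite{OAI}.

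Our main theorem reverses \eqref{eq:converse} for a \emph{single} value of $b$.

\begin{thm}\label{thm:main}
For every $A\ge1$ there is $K=K(A)$ with the following property. Let $N$ be prime, let $b$ have multiplicative order at least $K$ modulo $N$, and let $f:\mb N\to\{-1,+1\}$ be multiplicative. If $K\le M\le(\log N)^A$ and $\mc E_f(b)\le N/M$, then there is a real character $\psi$ modulo $N$ such that
$$
|\{n<N:f(n)\ne\psi(n)\}|\ll_A\frac NM,\qquad \sum_{\substack{p<N\\ f(p)\ne\psi(p)}}\frac1p\ll_A\frac1M .
$$
\end{thm}

The order condition excludes only $O_A(1)$ residues, and it holds for every integer $2\le b\le N^{1/K}$. The first bound is trivial for $M<K$. Thus $D(f)\ll_A\mc E_f(b)+N(\log N)^{-A}$.

\subsection{Larger values of $M$}
One might expect $D(f)\ll\mc E_f(2)$ to hold without restriction. This is false, even if finitely many further dilations are allowed.

\begin{thm}\label{thm:sharp}
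Let $P,C\ge2$. There is an $A$ such that, for infinitely many primes $N$, one can find $M\in[1,(\log N)^A]$ and a completely multiplicative $f:\mb N\to\{-1,+1\}$ with
$$
\max_{1\le b\le P}\mc E_f(b)\le N/M,\qquad D(f)\ge CN/M .
$$
\end{thm}

So the bound $O(N/M)$ fails in every range $M\le(\log N)^{A(N)}$ with $A(N)\to\infty$. Nevertheless, little is lost for larger $M$.

\begin{thm}\label{thm:all}
Let $\e>0$, let $N$ be a large prime, let $M\ge1$ and let $f:\mb N\to\{-1,+1\}$ be multiplicative.
\begin{enumerate}
\item[(a)] If $\mc E_f(2)\le N/M$ then $D(f)\ll_\e N/M^{1-\e}+N^{0.47}$. In particular $D(f)\ll N/\sqrt M$ if $M\le N$.
\item[(b)] If $\mc E_f(2),\mc E_f(3)\le N/M$ then $D(f)\ll_\e N/M^{1-\e}$.
\item[(c)] If $\mc E_f(p)\le N/M$ for all primes $p\le(\log N)^5$ then $D(f)\ll N/M$.
\end{enumerate}
\end{thm}

\subsection{Complex-valued functions}
Mangerel asked whether rigidity persists for $S^1$-valued functions \cite[Rem.~4]{Man}. It does. Put
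$$
\Delta(f):=\min_{\psi\bmod N}\ \min_{|\tau|=1}\ \sum_{n<N}|f(n)-\tau\psi(n)|^2 .
$$
The example $f(n)=n^{i/\log N}$ shows that the factor $\tau$ is needed.

\begin{thm}\label{thm:complex}
Let $N$ be a large prime and let $f:\mb N\to S^1$ be multiplicative.
\begin{enumerate}
\item[(a)] For each $\delta>0$ there is $K=K(\delta)$ such that if $b$ has order at least $K$ and $\mc E_f(b)\le N/K$, then $\Delta(f)\le\delta N$.
\item[(b)] $\Delta(f)\le(\log N)^{O(1)}(\mc E_f(2)+\mc E_f(3))$.
\item[(c)] $\Delta(f)\ll\max_{p\le(\log N)^5}\mc E_f(p)$.
\end{enumerate}
\end{thm}

\subsection{Remarks on the main results}
\begin{rem}
Some condition on the order of $b$ is necessary: the multiplicative function $f(n)=(-1)^{n+1}$ has $\mc E_f(-1)=0$ and $D(f)\sim N/2$. We do not know whether the term $N^{0.47}$ can be removed from Theorem \ref{thm:all}(a). For complex $f$ and a single dilation we prove only the qualitative statement above, and we do not treat composite $N$.
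\end{rem}

\begin{rem}
The quantity $\mc E_f(2)$ involves the correlation of $f(n)$ with $f(2n-N)$, in which the shift is as long as the sum. The binary Elliott conjecture announced in \cite{OAI2} concerns fixed shifts. For the Liouville and M\"obius functions, cancellation in sums with long shifts is reported in \cite{Gold}, on the basis of an announced proof of GRH. We use none of these works, and no information on zeros of $L$-functions modulo $N$.
\end{rem}

\begin{rem}
The argument of \cite{Man} writes every residue class as a product of boundedly many available dilations, which requires $N^{c}$ of them for some $c>0$. We work instead with the expansion of $f$ in Dirichlet characters. Symmetry under $b$ first yields symmetry under each fixed prime. The idea of deducing new dilation symmetries from a given one appears, for the Liouville function and $b=-1$, in \cite{ManG,ManS}. We then use the multiscale method of Matom\"aki and Radziwi\l\l{} \cite{MR}, which was adapted to characters by Klurman, Mangerel and Ter\"av\"ainen \cite{KMT}, to confine the expansion to $N^{2/9}$ characters. A bilinear argument reduces these to one. To get the optimal bound we repeat the argument for the indicator function of the exceptional set, measuring all errors relative to its density.
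\end{rem}

\section{From few characters to a single character}
We identify $G:=(\mb Z/N\mb Z)^\times$ with $\{1,\dots,N-1\}$ and regard $f$ as a function on $G$. Arguments of functions on $G$ are always reduced modulo $N$. Multiplicativity now means that $f(mn)=f(m)f(n)$ for coprime $m,n$ with $mn<N$. For $u,v:G\to\mb C$ set
$$
\langle u,v\rangle:=\frac1{N-1}\sum_{n\in G}u(n)\bar{v(n)},\qquad \hat u(\chi):=\langle u,\chi\rangle,\qquad T_du(n):=u(dn),
$$
and $\|u\|^2:=\langle u,u\rangle$. Here and below $\chi$ runs over the characters modulo $N$. The $T_d$ are commuting isometries, and by Plancherel's theorem
$$
\mc E_f(b)=(N-1)\min_{|g|=1}\|T_bf-gf\|^2 .
$$
Put $V(f):=1-\max_\chi|\hat f(\chi)|^2$, so that $\Delta(f)\asymp NV(f)$. The main result of this section is the following.

\begin{prop}\label{prop:one}
Let $f:G\to S^1$ be multiplicative, and let $\mc U$ be a set of at most $2N^{2/9}$ characters. Then
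$V(f)\ll\sum_{\chi\notin\mc U}|\hat f(\chi)|^2$.
\end{prop}

As in \cite[\S2.1]{Man}, we combine Burgess' theorem with a sieve.

\begin{lem}\label{lem:rough}
There is an absolute $\eta>0$ such that the following holds for $N^{0.26}\le X\le N^{0.27}$. The set $\mc X$ of integers in $(X,2X]$ with no prime factor below $N^\eta$ satisfies $|\mc X|\gg X/\log N$, and $|\sum_{x\in\mc X}\chi(x)|\le|\mc X|/2$ for all non-principal $\chi$.
\end{lem}
\begin{proof}
Let $\rho=1*\lambda^+\ge1_{\mc X}$ be the upper bound sieve of level $N^{0.005}$ for the primes below $N^\eta$, with $|\lambda^+_d|\le1$. For small $\eta$, the fundamental lemma \cite[Lem.~6.3]{IK} gives $|\mc X|\gg X/\log N$ and $\sum_{X<x\le2X}(\rho-1_{\mc X})(x)\le|\mc X|/4$. By Burgess' theorem \cite[Thm.~12.6]{IK}, for some absolute $\delta>0$,
$$
\Big|\sum_{X<x\le2X}\rho(x)\chi(x)\Big|\le\sum_{d\le N^{0.005}}\Big|\sum_{X/d<m\le2X/d}\chi(m)\Big|\ll XN^{-\delta},
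$$
since $X/d\ge N^{0.255}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $E:=f-\sum_{\chi\in\mc U}\hat f(\chi)\chi$. An integer $n<N$ has at most $2^{1/\eta}$ divisors free of primes below $N^\eta$. Averaging over the $\gg\log N$ admissible powers of two, we find an $X$ in Lemma \ref{lem:rough} with
\begin{equation}\label{eq:goodX}
\sum_{x\in\mc X}\sum_{m<N/x}|E(xm)|^2\ll\frac{N}{\log N}\|E\|^2 .
\end{equation}
For $x,x'\in\mc X$ let $\mc Y:=\{m<N/(2X):(m,xx')=1\}$. Then $|\mc Y|\gg N/X\ge N^{0.73}$. As $xx'$ has $O(1)$ divisors, the P\'olya--Vinogradov inequality bounds every non-principal character sum over $\mc Y$ by $O(\sqrt N\log N)$. Since $\frac12+\frac29<0.73$, expanding the square gives
$$
\sum_{m\in\mc Y}\Big|\sum_{\chi\in\mc U}a_\chi\chi(m)\Big|^2\gg\frac NX\sum_{\chi\in\mc U}|a_\chi|^2
$$
for all complex $a_\chi$. Take $a_\chi=\hat f(\chi)\big((\bar f\chi)(x)-(\bar f\chi)(x')\big)$. For $m\in\mc Y$ we have $\bar f(x)f(xm)=\bar f(x')f(x'm)$, so the inner sum equals $\bar f(x')E(x'm)-\bar f(x)E(xm)$. Averaging over $x,x'$ and using \eqref{eq:goodX}, we obtain
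$$
\sum_{\chi\in\mc U}|\hat f(\chi)|^2d(\chi)^2\ll\|E\|^2,\qquad d(\chi)^2:=\frac1{|\mc X|^2}\sum_{x,x'\in\mc X}|(\bar f\chi)(x)-(\bar f\chi)(x')|^2 .
$$
For $\chi_1\ne\chi_2$, Lemma \ref{lem:rough} shows that $\chi_1\bar{\chi_2}(x)-\chi_1\bar{\chi_2}(x')$ has mean square at least $3/2$. Hence $d(\chi_1)+d(\chi_2)>1$ by the triangle inequality. So $d(\chi)>1/2$ with at most one exception, and the proposition follows from Parseval's identity.
\end{proof}

\subsection{Large values of character sums over primes}
The sets $\mc U$ will come from the following standard estimates.

\begin{lem}\label{lem:large}
Let $\mc P$ be a non-empty set of primes $p\le P<N$, let $|\lambda(p)|=1$ and put $F(\chi):=\sum_{p\in\mc P}\lambda(p)\bar\chi(p)$.
\begin{enumerate}
\item[(i)] If $P^\ell<N$, then $|F(\chi)|\ge U$ for at most $N(\ell|\mc P|/U^2)^\ell$ characters.
\item[(ii)] For any $u:G\to\mb C$ we have $\sum_{|F(\chi)|\le|\mc P|/2}|\hat u(\chi)|^2\le\max_{p\in\mc P}\|T_pu-\lambda(p)u\|^2$.
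\end{enumerate}
\end{lem}
\begin{proof}
Orthogonality gives $\sum_\chi|F(\chi)|^{2\ell}\le N\ell!|\mc P|^\ell$, whence (i). For (ii), note that $\|T_pu-\lambda(p)u\|^2=\sum_\chi|\hat u(\chi)|^2|\chi(p)-\lambda(p)|^2$. If $|F(\chi)|\le|\mc P|/2$, the last factor has mean at least $1$ over $\mc P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}(c)]
Let $\mc P$ consist of all primes up to $P=(\log N)^5$, and let $\lambda(p)$ minimise $\|T_pf-\lambda(p)f\|$. By (i), with $\ell$ maximal, $\mc U:=\{\chi:|F(\chi)|>|\mc P|/2\}$ has at most $N^{1/5+o(1)}$ elements. Now apply (ii) and Proposition \ref{prop:one}.
\end{proof}

\subsection{Real-valued functions}
The next lemma sharpens the result of \cite[\S3.2]{Man} in our setting, and likewise rests on a lower bound sieve.

\begin{lem}\label{lem:real}
Let $f:G\to\{-1,+1\}$ be multiplicative with $V(f)\le1/3$. There is a real character $\psi$ such that $B:=\{n\in G:f(n)\ne\psi(n)\}$ satisfies
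$$
V(f)\asymp\frac{|B|}N\asymp\beta:=\sum_{\substack{q\in B\\ q\text{ a prime power}}}\frac1q .
$$
\end{lem}
\begin{proof}
Let $\psi$ maximise $|\hat f(\psi)|$. As $|\hat f(\bar\psi)|^2=|\hat f(\psi)|^2\ge2/3$, it is real. Put $h:=f\psi$. The Hall--Tenenbaum bound \cite{HT} states that, for some absolute $\kappa>0$,
$$
\sum_{n<N}h(n)\ll N\exp\Big(-\kappa\sum_{p<N}\frac{1-h(p)}p\Big).
$$
So the primes in $B$ have reciprocal sum $O(1)$.

Erd\H os and Ruzsa \cite{ER} proved that sifting $[1,x]$ by any set of primes with reciprocal sum at most $C$ leaves at least $cx$ integers, where $c=c(C)>0$. Write these as $k^2s$ with $s$ squarefree. At most $cx/2$ of them have $k>\lceil2/c\rceil$, so $\gg_Cx$ \emph{squarefree} integers survive as well.

It follows that $|G\setminus B|\gg N$. Since $V(f)=4|B||G\setminus B|/|G|^2$, we get $V(f)\asymp|B|/N$. Clearly $|B|\le\beta N$. Conversely, for each prime power $q\in B$ there are $\gg N/q$ integers $qs<N$ with $s$ squarefree, coprime to $q$ and free of primes in $B$. Each of these lies in $B$ and determines $q$. Hence $|B|\gg\beta N$.
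\end{proof}

In particular $D(f)\ll\Delta(f)$ for every $\pm1$-valued multiplicative $f$, this being trivial if $V(f)>1/3$. Theorem \ref{thm:all}(c) therefore follows from Theorem \ref{thm:complex}(c).

\section{From one dilation to few characters}
In this section and the next, $N\to\infty$ along a sequence of primes, and all objects may vary with $N$ unless they are called fixed. We assume that the order of $b$ tends to infinity, and we set
$$
y:=\exp((\log\log N)^9).
$$

\begin{prop}\label{prop:few}
Let $\mc Q$ be either $\{1\}$ or a set of primes in $(y,N/y]$. Put $\omega(n):=|\{q\in\mc Q:q\mid n\}|$ for $n\in G$, and suppose that $\beta:=\sum_{q\in\mc Q}1/q$ satisfies $\beta y\to\infty$. Let $u:G\to\mb C$ and $g,\lambda(p)\in S^1$ be such that
\begin{enumerate}
\item[(i)] $|u|^2\le\omega$;
\item[(ii)] $u(pn)=\lambda(p)u(n)$ whenever $p\le y$ is prime, $p\nmid n$ and $pn<N$;
\item[(iii)] $\|T_bu-gu\|^2=o(\beta)$.
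\end{enumerate}
Then there is a set $\mc U$ of at most $N^{2/9}$ characters with $\sum_{\chi\notin\mc U}|\hat u(\chi)|^2=o(\beta)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:complex}(a) assuming Proposition \ref{prop:few}]
Take a sequence of counterexamples with $K\to\infty$. Propositions \ref{prop:few} (with $\mc Q=\{1\}$, $u=f$) and \ref{prop:one} give $V(f)=o(1)$, a contradiction.
\end{proof}

We keep the hypotheses of Proposition \ref{prop:few} for the rest of this section.

\subsection{Dilation by a fixed prime}
We will use a standard consequence of Minkowski's second theorem:
\begin{enumerate}
\item[(L)] The points of a planar lattice of determinant $d$ in $[-X,X]\times[-Y,Y]$ either lie on one line through the origin, or number $O(XY/d)$.
\end{enumerate}

\begin{lem}\label{lem:exp}
For fixed $J$ and distinct residues $\xi_1,\dots,\xi_J$ we have, for large $N$,
$$
\frac1N\sum_{n\in G}\omega(n)\Big|\frac1J\sum_{j\le J}e(\xi_jn/N)\Big|^2\ll\frac\beta{\sqrt J}.
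$$
\end{lem}
\begin{proof}
Let $K:=\sqrt J$. We claim that if $\xi$ is not congruent to an integer in $[-K,K]$ then
\begin{equation}\label{eq:exp}
\sum_{n\in G}\omega(n)e(\xi n/N)\ll\beta N/K+KN/y .
\end{equation}
This is clear for $\mc Q=\{1\}$. Otherwise let $v_q$ be the residue of $\xi q$ of least absolute value. The multiples of $q$ contribute at most $N/\max(q,|v_q|)$, so the $q$ with $|v_q|>Kq$ contribute at most $\beta N/K$. For the remaining $q$, our assumption on $\xi$ forces $q\nmid v_q$. So $(q,v_q)$ has coprime coordinates, and it lies in the lattice $\{(m,v):v\equiv\xi m\}$ of determinant $N$. By (L), there are $O(1+KZ^2/N)$ such $q$ in $(Z,2Z]$, and they contribute $O(N/Z+KZ)$. Summing over dyadic $Z\in[y,N/y]$ proves \eqref{eq:exp}.

Now expand the square. We apply \eqref{eq:exp} to all but $O(JK)$ of the differences $\xi_j-\xi_{j'}$, and the trivial bound $\beta N$ to the others. As $1/y=o(\beta)$, the lemma follows.
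\end{proof}

\begin{lem}\label{lem:fixed}
For every fixed prime $r$ we have $\|T_ru-\lambda(r)u\|^2=o(\beta)$.
\end{lem}
\begin{proof}
Put $w:=T_{r^2}u-\lambda(r)T_ru$ and $I_r:=(1/r,1/r+1/r^2)\subset\mb R/\mb Z$. If $x\in G$ and $x/N\in I_r$, then $rx-N$ lies in $(0,N/r)$ and is coprime to $r$, so $w(x)=0$ by (ii).

Let $\mc D\subseteq G$, let $g_d\in S^1$ for $d\in\mc D$, and let $Z$ be the set of $x$ such that $dx/N\notin I_r$ for all $d\in\mc D$. For $x\notin Z$ we have $|w(x)|=|w(dx)-g_dw(x)|$ for some $d\in\mc D$. Since dilations commute, $\|T_dw-g_dw\|\le2\|T_du-g_du\|$. Therefore
\begin{equation}\label{eq:spread}
\|T_ru-\lambda(r)u\|^2=\|w\|^2\le4\sum_{d\in\mc D}\|T_du-g_du\|^2+\|w1_Z\|^2 .
\end{equation}
Note for later use that this required only the relation in (ii) at the prime $r<N$.

Fix $J$, and take $\mc D=\{b^j:j\le J\}$ and $g_{b^j}=g^j$. The sum in \eqref{eq:spread} is $o(\beta)$ by (iii). Choose a real trigonometric polynomial $\phi$, depending only on $r$, with mean zero and $\phi\ge1$ outside $I_r$. Then
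$$
1_Z(x)\le\Big|\frac1J\sum_{j\le J}\phi(b^jx/N)\Big|^2\ll_r\sum_{0<|k|\le\deg\phi}\Big|\frac1J\sum_{j\le J}e(kb^jx/N)\Big|^2 .
$$
Also $|w(x)|^2\le2\omega(rx)+2\omega(r^2x)$. Lemma \ref{lem:exp}, with $\xi_j=kr^{-i}b^j$ for $i=1,2$, gives $\|w1_Z\|^2\ll_r\beta/\sqrt J$. As $J$ is arbitrary, we are done.
\end{proof}

\subsection{Passing to larger primes}
\begin{proof}[Proof of Proposition \ref{prop:few}]
Fix a large integer $L_0$, and put $L_j:=L_0^{4^j}$ and $\alpha_j:=\frac1{10}-L_j^{-1/2}$. Let $j_*$ be the least index with $L_{j_*}\ge100\log\log N$. Then $\exp(L_{j_*}^2)\le\sqrt y$ for large $N$. The \emph{blocks of level $j$} are the intervals
$$
I=(X,Xe^{1/L_j}],\qquad X=X_I=e^{v/L_j},\qquad v\in\mb Z\cap[L_j^2,L_j^3).
$$
They partition $\mc I_j:=(\exp L_j,\exp L_j^2]$. Put $F_I(\chi):=\sum_{p\in I}\lambda(p)\bar\chi(p)$. Let $\mc U_j$ be the set of $\chi$ such that $|F_I(\chi)|>X_I^{1-\alpha_j}$ for some block $I$ of level $j$.

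\emph{The first and last levels.} By Chebyshev's bounds, some block of level $0$ contains at least $2X_I^{1-\alpha_0}$ primes. So Lemmas \ref{lem:large}(ii) and \ref{lem:fixed} give
\begin{equation}\label{eq:level0}
\sum_{\chi\notin\mc U_0}|\hat u(\chi)|^2=o(\beta).
\end{equation}
For a block of level $j_*$, apply Lemma \ref{lem:large}(i) with $U=X^{9/10}$, $P=2X$ and $\ell$ maximal. As $\ell\le\log N\le X^{1/100}$, this block accounts for at most $NX^{-0.79\ell}=N^{0.21+o(1)}$ characters. There are $N^{o(1)}$ blocks, so $|\mc U_{j_*}|\le N^{2/9}$.

\emph{Factorisation.} Let $1\le j\le j_*$, and let $\nu(n)$ count the primes in $\mc I_j$ dividing $n$. Following Ramar\'e's identity, define for blocks $I$ of level $j$
$$
R_I(m):=\frac{u(m)}{1+\nu(m)}1_{m<Ne^{-1/L_j}/X_I},\qquad u_j(n):=\sum_I\sum_{\substack{pm=n\\ p\in I}}\lambda(p)R_I(m).
$$
All the products $pm$ are less than $N$, so $\hat u_j=\sum_IF_I\hat R_I$. We have $|u_j|^2\le\omega$. By (ii), $u_j(n)=u(n)$ unless $\nu(n)=0$, or $p^2\mid n$ for some $p\in\mc I_j$, or $n\ge Ne^{-1/L_j}$. Each $q\in\mc Q$ is coprime to the primes in $\mc I_j$, and $N/q\ge y$. So $O(N/(qL_j))$ of its multiples are exceptional in this sense, using an upper bound sieve for those with $\nu(n)=0$. Hence
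\begin{equation}\label{eq:ramare}
\|u-u_j\|^2\ll\beta/L_j .
\end{equation}

\emph{Amplification.} Write $L:=L_{j-1}$. Let $I,I'$ be blocks of levels $j,j-1$, with left endpoints $X,X'$, and put $\ell:=\lfloor\log X/\log(2X')\rfloor$. Let $\nu'(n)$ count the primes in $I'$ dividing $n$. Then $F_{I'}^\ell\hat R_I=\hat W$, where
$$
W(n):=\sum_{\substack{p_1\cdots p_\ell m=n\\ p_i\in I'}}\lambda(p_1)\cdots\lambda(p_\ell)R_I(m)
$$
is supported on $n<N$ and satisfies $|W|^2\le(\nu')^{2\ell}\omega\le(2\ell)!\,e^{\nu'}\omega$. Since
$$
\sum_{m\le x}e^{\nu'(m)}\le x\prod_{p\in I'}\Big(1+\frac{e-1}p\Big)\ll x
$$
and $\nu'(qm)=\nu'(m)$ for $q\in\mc Q$, we get $\|W\|^2\ll(2\ell)!\beta$. By the definition of $\mc U_{j-1}$ and $\mc U_j$,
$$
\sum_{\chi\in\mc U_{j-1}\setminus\mc U_j}|F_I(\chi)\hat R_I(\chi)|^2\ll\beta X^{2-2\alpha_j}\sum_{I'}(2\ell)!\,(X')^{-2\ell(1-\alpha_{j-1})}.
$$
Here $L\le\log X'\le L^2$ and $L^4\le\log X\le L^8$. Thus $\ell\le(\log X)/L\le L^7$, and $(X')^\ell\ge X/(2^{\ell+1}X')$. There are at most $L^3$ blocks $I'$. For large $L_0$ the right-hand side is therefore at most
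$$
\beta X^{-2(\alpha_j-\alpha_{j-1})+O((\log L)/L)}\le\beta X^{-1/\sqrt L}\le\beta e^{-L^3}.
$$
We sum over the at most $L^{12}$ blocks $I$ by Minkowski's inequality, and use \eqref{eq:ramare}, to find that
$$
\sum_{\chi\in\mc U_{j-1}\setminus\mc U_j}|\hat u(\chi)|^2\ll\beta/L_j .
$$
A character outside $\mc U_{j_*}$ lies outside $\mc U_0$ or in some $\mc U_{j-1}\setminus\mc U_j$. By \eqref{eq:level0}, $\sum_{\chi\notin\mc U_{j_*}}|\hat u(\chi)|^2\ll\beta/L_0+o(\beta)$. It remains to let $L_0\to\infty$ sufficiently slowly.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Fix $A$. By Lemma \ref{lem:real} it suffices to find $K'$ such that $V(f)\le K'/M$ whenever $b$ has order at least $K'$, $1\le M\le(\log N)^A$ and $\mc E_f(b)\le N/M$. Suppose there is none. Then there is a sequence of such data along which the order of $b$ and $MV(f)$ both tend to infinity. In particular $M\to\infty$, so $V(f)\to0$ by Theorem \ref{thm:complex}(a).

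Take $\psi,B,\beta$ from Lemma \ref{lem:real}, and put $h:=f\psi=1-2\cdot1_B$. Then $\mc E_h(b)=\mc E_f(b)$, and the optimal sign for $h$ is $+1$ because $|B|=o(N)$. Hence
\begin{equation}\label{eq:setup}
(\log N)^{-A}\le\beta=o(1),\qquad V(h)\asymp\|1_B\|^2\asymp\beta,\qquad\|T_b1_B-1_B\|^2=o(\beta).
\end{equation}
Let $\mc Q_1$ be the set of prime powers $q\le y$ in $B$ that are not divisible by a smaller prime power in $B$; these are pairwise coprime. Let $\mc Q_2$ and $\mc Q_3$ be the sets of primes of $B$ in $(y,N/y]$ and $(N/y,N)$, respectively. Put $\omega_i(n):=|\{q\in\mc Q_i:q\mid n\}|$, so that $\|\omega_i\|^2\ll\beta$. In order to apply Proposition \ref{prop:few} we must dispose of $\mc Q_1$ and $\mc Q_3$.

\begin{prop}\label{prop:ends}
Let $i\in\{1,3\}$ and let $J$ be fixed. For large $N$, the function $Z_i:=\sum_{0\le j<J}T_{b^j}\omega_i$ satisfies $\|Z_i\|^2\ll_AJ^{3/2}\beta$.
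\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:ends}]
For $i=1,3$ and fixed $J$, \eqref{eq:setup} and the Cauchy--Schwarz inequality give
$$
\langle\omega_i,1_B\rangle=\frac1J\sum_{0\le j<J}\langle T_{b^j}\omega_i,T_{b^j}1_B\rangle=\frac1J\langle Z_i,1_B\rangle+o(\beta)\ll_A\beta J^{-1/4}.
$$
So $\langle\omega_i,1_B\rangle=o(\beta)$. Let $B_2:=\{n\in G:\omega_2(n)\ge1\}$. Only $O(N/\sqrt y)$ integers $n<N$ are divisible by some $p^k>y$ with $k\ge2$; we discard these. Any remaining element of $B\setminus B_2$ has $\omega_1+\omega_3\ge1$. Any remaining element of $B_2\setminus B$ is divisible by two coprime prime powers in $B$, which leaves at most $\beta^2N$ possibilities. Thus $|B\triangle B_2|=o(\beta N)$, and in particular $\sum_{q\in\mc Q_2}1/q\asymp\beta$.

Proposition \ref{prop:few} now applies with $\mc Q=\mc Q_2$, $u=1_{B_2}$ and $g=\lambda(p)=1$. Adding the principal character to the resulting set $\mc U$, we obtain $\sum_{\chi\notin\mc U}|\hat h(\chi)|^2=o(\beta)$. Proposition \ref{prop:one} gives $V(h)=o(\beta)$, contrary to \eqref{eq:setup}.
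\end{proof}

To prove Proposition \ref{prop:ends}, define the \emph{height} $H(\xi)$ of $\xi\in G$ as the least value of $\max(s,t)$ over $s,t\in G$ with $s\equiv\xi t$. There is at most one such pair with $s,t$ coprime and less than $\sqrt N$, and if it exists it attains the minimum. We have $H(\xi^{-1})=H(\xi)$. At most $H^2$ residues have height at most $H$, so
\begin{equation}\label{eq:heights}
\sum_{0\le j<J}H(b^j)^{-1}\le2\sqrt J .
\end{equation}

\subsection{Small prime powers}
\begin{proof}[Proof of Proposition \ref{prop:ends} for $i=1$]
Let $\xi\equiv s/t$, where $\max(s,t)=H:=H(\xi)$. We claim that
\begin{equation}\label{eq:corr}
\langle T_\xi\omega_1,\omega_1\rangle\ll\beta^2+\frac\beta H+\min\Big\{H\beta^2,\frac{(\log2H)^2}H\Big\}.
\end{equation}
For $q,q'\in\mc Q_1$ we must count $(n,n')\in G^2$ with $n'\equiv\xi n$, $q\mid n$ and $q'\mid n'$. These points lie in a lattice of determinant $Nqq'$. By (L) there are $O(N/(qq'))$ of them, unless they lie on a line through the origin whose primitive direction has coordinates less than $qq'\le y^2$. In the latter case they have the form $(tk,sk)$ with $k<N/H$. So the left-hand side of \eqref{eq:corr} is
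$$
\ll\beta^2+\frac1N\sum_{k<N/H}\omega_1(tk)\omega_1(sk)\le\beta^2+\frac{\beta+a(s)a(t)}H,\qquad a(s):=\sum_{q\in\mc Q_1}\frac{(q,s)}q .
$$
Here we separated $q=q'$, which forces $q\mid k$, from $(q,q')=1$. Both $a(s)$ and $a(t)$ are at most $\min\{H\beta,\beta+2\log H\}$, which proves \eqref{eq:corr}.

The minimum in \eqref{eq:corr} is $o(\beta)$ unless
$$
\beta^{-1}/\log(1/\beta)\le H\le\beta^{-1}\log^3(1/\beta).
$$
Suppose that $b^j\equiv s/t$ and $b^{j'}\equiv s'/t'$ both have heights $H,H'$ in this range, with $1\le j<j'<J$. The two sides of $s^{j'}(t')^j\equiv(s')^jt^{j'}$ are at most $(\log N)^{O_{A,J}(1)}$, so they are equal. Hence $H^{j'}=(H')^j$, which is impossible for large $N$ since $\log H\sim\log H'$. So at most one $j$ is exceptional, and for it we use the trivial bound $\|\omega_1\|^2\ll\beta$. By \eqref{eq:heights},
$$
\|Z_1\|^2\le2J\sum_{0\le j<J}\langle T_{b^j}\omega_1,\omega_1\rangle\ll J^{3/2}\beta .\qedhere
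$$
\end{proof}

\subsection{Very large primes}
\begin{lem}\label{lem:sieve}
Fix $k\ge2$ and let $\xi_1,\dots,\xi_k\in G$. Let $\mc N$ be the set of $n\in G$ for which there are distinct primes $q_1,\dots,q_k>N/y$ with $q_i$ dividing the least positive residue of $\xi_in$. Then $|\mc N|\ll_kN(\log y/\log N)^k$.
\end{lem}
\begin{proof}
By Minkowski's theorem there is $v\in G$ with $\xi_iv\equiv v_i$ and $0<|v_i|\le N^{1-1/k}$ for all $i$. With $T:=\lfloor N^{1/(2k)}\rfloor$ we have
$$
T|\mc N|=\sum_{n\bmod N}|\{0\le t<T:n+tv\in\mc N\}|.
$$
Let $n_i$ be the least positive residue of $\xi_in$. For all but $O_k(N^{1-1/(2k)})$ values of $n$, the least positive residue of $\xi_i(n+tv)$ is $n_i+tv_i$ for all $i$ and all $0\le t<T$. Consider such an $n$, and suppose that $n+tv\in\mc N$ for some $t$. For $j\ne i$, the prime $q_i$ divides $n_i+tv_i$, but neither $v_i$ nor $n_j+tv_j$, because $q_i>|v_i|$ and $q_iq_j>N$. Hence
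$$
d:=\prod_iv_i\prod_{i<j}(n_iv_j-n_jv_i)\ne0 .
$$
Whenever $n+tv\in\mc N$, no $n_i+tv_i$ has a prime factor $p\in(y,T]$. If $p\nmid d$, this excludes $k$ distinct classes $t\pmod p$. Moreover $\sum_{p\mid d,\,p>y}1/p\ll_k(\log N)/y$. An upper bound sieve leaves $O_k(T(\log y/\log N)^k)$ values of $t$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ends} for $i=3$]
Write $Z_3=\sum_{q\in\mc Q_3}Y_q$, where $Y_q(n)$ counts the $0\le j<J$ for which $q$ divides the least positive residue of $b^jn$. Let $k:=\lfloor A\rfloor+1$. By Lemma \ref{lem:sieve}, the number of $n$ with at least $k$ non-zero terms $Y_q(n)$ is at most $N(\log N)^{-k+o(1)}=o(\beta N)$. As $Z_3\le J$, the Cauchy--Schwarz inequality gives
$$
\|Z_3\|^2\le k\sum_q\|Y_q\|^2+o(\beta).
$$
Since $N/q<y$, the congruence $m'\equiv\xi m$ has at most $N/(qH(\xi))$ solutions with $1\le m,m'<N/q$. So $\|Y_q\|^2\ll J^{3/2}/q$ by \eqref{eq:heights}, and we conclude by summing over $q$.
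\end{proof}

\section{Proofs of Theorems \ref{thm:all} and \ref{thm:complex}}
It remains to prove Theorem \ref{thm:complex}(b) and parts (a) and (b) of Theorem \ref{thm:all}.

\subsection{Dilation by $2$ and $3$}
We now choose $\mc D$ in \eqref{eq:spread} so that $Z$ is empty. Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV} (see also \cite[Thm.~B]{GM}) proved that, for some absolute $c>0$ and every $x\in G$,
\begin{equation}\label{eq:BLMV}
\{2^i3^jx/N:0<i,j<3\log N\}\text{ is }O((\log\log\log N)^{-c})\text{-dense in }\mb R/\mb Z.
\end{equation}
This handles very small primes $r$. For larger ones we use the following lemma.

\begin{lem}\label{lem:dense}
Let $R\le(\log N)^5$ be sufficiently large, let $x\in G$, and let $I\subset\mb R/\mb Z$ be an interval of length $R^{-2}$. There are integers $0\le j\le2\log N$ and $1\le d\le R^{80}$ such that $2^jdx/N\in I$ and all prime factors of $d$ are at most $(\log R)^{11}$.
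\end{lem}
\begin{proof}
Put $W:=\lfloor R^{20}\rfloor$, and write $|\cdot|_{\mb T}$ for the distance to the nearest integer. We first find $j$ such that $\alpha:=2^jx/N$ satisfies $|q\alpha|_{\mb T}\ge W^{-3}$ for all $1\le q\le W$. If $j=0$ fails because of $q_0$, then $1/N\le|q_0x/N|_{\mb T}<W^{-3}$, and we choose $j\le2\log N$ with $W^{-2}\le|q_0\alpha|_{\mb T}<2W^{-2}$. For $q\le W$ we then have $W|q\alpha|_{\mb T}\ge|qq_0\alpha|_{\mb T}\ge W^{-2}$, as required.

By Dirichlet's theorem, $|\alpha-a/q|\le q^{-2}$ for a reduced fraction $a/q$ with $W<q\le W^3$. Let $\mc S$ be the set of integers up to $W^2$ with no prime factor above $(\log W^2)^{10}$. The classical estimate $\Psi(X,(\log X)^{10})=X^{9/10+o(1)}$ for friable integers gives $|\mc S|=W^{9/5+o(1)}$. For $1\le k\le R^3$, Vinogradov's bilinear estimate \cite[Ch.~13]{IK}, in the variables $kd_1$ and $d_2$, gives
$$
\sum_{d_1,d_2\in\mc S}e(kd_1d_2\alpha)\ll|\mc S|\Big(\frac{kW^4}q+kW^2+q\Big)^{1/2}\log W\ll|\mc S|^2R^{-4}.
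$$
By the Erd\H os--Tur\'an inequality the points $d_1d_2\alpha$ have discrepancy $O(R^{-3})$, so one of them lies in $I$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:complex}(b) and \ref{thm:all}(b)]
Put $\sigma(d):=\mc E_f(d)^{1/2}$, so that $\sigma(dd')\le\sigma(d)+\sigma(d')$. Call $R$ \emph{good} if $\sigma(r)\le(\log N)^{O(1)}(\sigma(2)+\sigma(3))$ for all primes $r\le R$. Let $R_0:=(\log N)^5$ and $R_{i+1}:=(\log R_i)^{11}$. Then $R_3\ll(\log\log\log\log N)^{11}$, so $R_3$ is good by \eqref{eq:BLMV} and \eqref{eq:spread}, applied with $u=f$. By Lemma \ref{lem:dense} and \eqref{eq:spread}, if $R_{i+1}$ is good then so is $R_i$, for $i=2,1,0$. Hence $R_0$ is good, and Theorem \ref{thm:complex}(b) follows from Theorem \ref{thm:complex}(c).

Under the hypotheses of Theorem \ref{thm:all}(b) we now have $D(f)\ll(\log N)^CN/M$ for an absolute $C$. This suffices if $M\ge(\log N)^{C/\e}$. For smaller $M$ we use Theorem \ref{thm:main}.
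\end{proof}

\subsection{Dilation by $2$ alone}
\begin{proof}[Proof of Theorem \ref{thm:all}(a)]
By Theorem \ref{thm:main} we may assume $M\ge\log N$. Arguing as in the previous paragraph, it is enough to show that
\begin{equation}\label{eq:three}
\mc E_f(3)\ll(N/M+N^{0.466})\log N .
\end{equation}
Theorem \ref{thm:main}, with $\log N$ in place of $M$, gives a real $\psi$ such that $h:=f\psi$ equals $1$ at almost all $n\in G$, and $h(3)=h(5)=1$. Thus $\mc F_2:=\{x\in G:h(2x)\ne h(x)\}$ has at most $N/M$ elements.

For $r\in\{3,5\}$ let $\mc F_r:=\{n<N/r:h(rn)\ne h(n)\}$. If this set is non-empty, let $q\ge r^2$ be the least power of $r$ with $h(q)=-1$. Elements of $\mc F_r$ are multiples of $q/r$, so $|\mc F_r|\le N/q$. If $n\in(N/8,N/7)$ is divisible by $q/r$ but not by $q$, then $n\in\mc F_r$. On the other hand $8n-N<N/7$ is coprime to $r$, so it is not in $\mc F_r$. Hence one of the residues $2^in,2^irn$ with $0\le i\le2$ lies in $\mc F_2$. This shows that $N/q\ll|\mc F_2|+1$, and so $|\mc F_r|\ll N/M+1$.

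Let $k:=\lceil\log N/\log2\rceil$. Discard the $O(k(N/M+1))$ elements $x\in G$ for which $2^j\rho x\in\mc F_2\cup\mc F_3\cup\mc F_5$ for some $0\le j\le k$ and $\rho\in\{1,3,1/5,3/5\}\subset G$. We count the remaining $x$ with $h(3x)\ne h(x)$. For these, $h(2^j\rho x)=h(\rho x)$ for all $j$ and $\rho$ as above. Let $n_j,n_j'$ be the least positive residues of $2^jx$ and $2^j\cdot3x$, for $0\le j\le k$.

First, $n_j>N/3$ for all $j$, as otherwise $h(3x)=h(3n_j)=h(n_j)=h(x)$. Secondly, $5$ cannot divide both some $n_i$ and some $n'_j$. Indeed, $n_i=5m$ gives $h(3m)=h(m)=h(5m)$, and so $h(3x/5)=h(x)$. Similarly $5\mid n_j'$ gives $h(3x/5)=h(3x)$.

For $j<k$ write $n_{j+1}=2n_j-e_jN$, with $e_j\in\{0,1\}$. The word $e_0\cdots e_{k-1}$ consists of the first $k$ binary digits of $x/N$, so it determines $x$. By the first observation, either $n_j\in(N/3,N/2)$ and $e_j=0$, or $n_j\in(2N/3,N)$ and $e_j=1$. Thus $n_j'=3n_j-(1+e_j)N$, and the word is a concatenation of blocks $1$ and $01$, apart from a possible final $0$.

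Put $z_j:=n_j/N\pmod5$. The two blocks act by $z\mapsto2z-1$ and $z\mapsto4z-1$. By the second observation, either $z_j\ne0$ throughout, or $3z_j\ne1+e_j$ throughout. The permitted transitions are as follows.
$$
\begin{array}{c|c|c}
&\text{block }1&\text{block }01\\ \hline
z_j\ne0&1\to1,\ 2\to3,\ 4\to2&1\to3,\ 2\to2,\ 3\to1\\
3z_j\ne1+e_j&0\to4,\ 1\to1,\ 2\to3,\ 3\to0&0\to4,\ 1\to3,\ 3\to1,\ 4\to0
\end{array}
$$
Each of these two graphs has two strongly connected components containing cycles. One is $\{1,3\}$, with first-return words $1$ and $0101$. The other is $\{2\}$, with the word $01$, or $\{0,4\}$, with the words $101$ and $0101$. So there are $O(k\theta^k)$ possible words, where $\theta>1$ solves $\theta^4=\theta^3+1$. As $\theta<1.381<2^{0.466}$, this proves \eqref{eq:three}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
We construct primes slightly larger than $N/L$ whose multiples form an almost invariant set. Fix a prime $L>\max(P,12C)$ and a large multiple $E$ of $L(L-1)$. Define
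\begin{gather*}
\Phi:=\Big\{\prod_{p<L}p^{e_p}:0\le e_p<E\Big\},\qquad\Phi_0:=\{w\in\Phi:L\mid w-1,\ L^2\nmid w-1\},\\
\Omega:=\{aw:1\le a<L,\ w\in\Phi_0\}.
\end{gather*}
The primes below $L$ generate $(\mb Z/L^2\mb Z)^\times$, since the subgroup they generate contains $1,\dots,L-1$ and $L+1$. So $\Phi$ is exactly equidistributed in this group, and a proportion $1/L$ of its elements are congruent modulo $L^2$ to one of $1,\dots,L-1$. Any other $z\in\Phi$ with all exponents at least $L$ lies in $\Omega$, as we see on dividing $z$ by its least positive residue modulo $L$. Also $|\Phi\triangle a\Phi|\ll_L|\Phi|/E$ for $a<L$. Hence $|\Omega\triangle\Phi|\le(1/L+O_L(1/E))|\Phi|$, and for large $E$,
\begin{equation}\label{eq:folner}
|\Omega\triangle b\Omega|\le3|\Omega|/L\qquad(1\le b\le P).
\end{equation}

For integers $n,s$ write $t:=L^2s-n$, and consider the linear forms
$$
n\qquad\text{and}\qquad\frac{n+wt}L=Lws-\frac{w-1}Ln\quad(w\in\Phi_0).
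$$
No two are proportional. They can be made simultaneously non-zero modulo any prime $r$: take $n\equiv1$, and also $t\equiv0$ if $r\ne L$. By the theorem of Green, Tao and Ziegler \cite{GT,GTM,GTZ}, any $m$ integral linear forms with these two properties are simultaneously prime at $\gg X^2/(\log X)^m$ lattice points of a convex region in $[-O(X),O(X)]^2$ of area $\gg X^2$ on which they are positive. We apply this to the region
$$
X<n\le2X,\qquad 0<t<X/(L\max\Phi).
$$
Put $k:=|\Phi_0|$. For each large $X$ we obtain a prime $N\in(X,2X]$ and a set $\mc T$ of $\gg N/(\log N)^k$ values of $t$ such that all the numbers $p_{w,t}:=(N+wt)/L$, $w\in\Phi_0$, are primes in $(N/L,N/(L-1))$.

The multiples of $p_{w,t}$ below $N$ are $ap_{w,t}\equiv awt/L\pmod N$, for $1\le a<L$. For given $t$, they form the set $B_t:=tL^{-1}\Omega\subset G$ of size $|\Omega|$. Each $B_t$ meets at most $|\Omega|^2$ of these sets. Shrinking $\mc T$ by a bounded factor, we may therefore assume that they are disjoint.

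Let $f$ be completely multiplicative, with $f(p)=-1$ if $p$ is one of the $p_{w,t}$ and $f(p)=1$ otherwise. These primes exceed $\sqrt N$, so $B:=\{n<N:f(n)=-1\}$ is the union of the $B_t$. Thus $N/(\log N)^k\ll|B|\le L\pi(N)$, and $D(f)=|B|$ for large $N$. By \eqref{eq:folner},
$$
\mc E_f(b)\le4|B\triangle bB|\le12|B|/L=:N/M\qquad(1\le b\le P).
$$
For large $N$ we have $1\le M\le(\log N)^{k+1}$, and $D(f)=LN/(12M)\ge CN/M$. This proves the theorem with $A=k+1$.\qed

\end{document}
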